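\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{C}\mathbb{P}^1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{notat}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Quasi-polynomiality of weighted Hurwitz numbers]
{Quasi-polynomiality of weighted Hurwitz numbers, rational spectral curves, and the exact range of the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine the weights for which weighted double Hurwitz numbers are quasi-polynomial in all genera, as orbifold Hurwitz numbers are known to be. The weights are arbitrary formal power series. Unless all stable numbers of genus zero vanish, quasi-polynomiality is equivalent to the rationality of the spectral curve together with an explicit condition at the poles of $dx$. This class of weights is much larger than the families studied so far by means of topological recursion. We also give the exact condition in genus zero, and we show that, with one case left open, it suffices in all genera after an explicit $\hbar$-deformation of the weights.
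\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main goal}
Our goal is to find out how far the quasi-polynomiality of orbifold Hurwitz numbers extends. Dunin-Barkowski, Lewanski, Popolitov, and Shadrin~\cite{DLPS} proved combinatorially that for $2g-2+n>0$ the connected $r$-orbifold Hurwitz numbers, divided by the factorial of the number of simple branch points, have the form
\begin{equation}\label{eq:DLPS}
h_{g;\mu}=P_{g,n}^{\,\mu\bmod r}(\mu_1,\dots,\mu_n)\prod_{i=1}^n A(\mu_i),
\end{equation}
where the $P_{g,n}^{\,\mu\bmod r}$ are polynomials and $A(\mu)=\mu^{\lfloor\mu/r\rfloor}/\lfloor\mu/r\rfloor!$.

These numbers belong to the family of weighted double Hurwitz numbers~\cite{GH}. Fix non-zero formal series $\psi(y)\in y\C[[y]]$ and $y(z)=\sum_{k\ge1}y_kz^k$, and put $G=e^\psi$. The numbers with these weights are defined by
\begin{equation}\label{eq:def}
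\sum_{g\ge0}\hbar^{2g-2+n}h_{g;\mu}=\frac{\partial^n}{\partial p_{\mu_1}\cdots\partial p_{\mu_n}}\bigg|_{p=0}
\log\sum_\lambda s_\lambda(p)\,s_\lambda\Big(\frac{y_1}\hbar,\frac{y_2}\hbar,\dots\Big)\prod_{(i,j)\in\lambda}G(\hbar(j-i)),
\end{equation}
where the Schur functions are written in the power sums. The orbifold case is $G=e^y$, $y=z^r$. For general weights the $r$ restrictions of $A$ to the residue classes are replaced by finitely many sequences, cf.~\cite{BDKLM,BDKS2}. We do not prescribe them.

\begin{defin}
The numbers $h_{g;\mu}$ are \emph{quasi-polynomial} if there are sequences $A_1,\dots,A_N$, called \emph{factors} and independent of $g$ and $n$, such that for $2g-2+n>0$
$$
h_{g;\mu}=\sum_{a_1,\dots,a_n=1}^N P_{g,n}^{a_1,\dots,a_n}(\mu_1,\dots,\mu_n)\prod_{i=1}^nA_{a_i}(\mu_i)
$$
with some polynomials $P_{g,n}^{a_1,\dots,a_n}$. They are \emph{quasi-polynomial in genus zero} if this holds for $g=0$, $n\ge3$.
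\end{defin}

The answer is given in terms of the spectral curve of~\cite{ACEH}:
$$
X(z)=z/G(y(z)),\qquad x=\log X,\qquad y=y(z).
$$

\begin{defin}
The spectral curve is \emph{rational} if $dx$ and $dy$ are expansions of rational $1$-forms on $\PP$. In that case a pole $a$ of $dx$ is called
\begin{itemize}
\item[--] \emph{steep} if $dy$ has a pole at $a$, of order at least two when $a\ne\infty$;
\item[--] \emph{elementary} if $y$ is holomorphic at $a$, $X$ has a simple zero or a simple pole at $a$, and $z/X$ is a meromorphic function of $y$ near $a$.
\end{itemize}
These conditions do not depend on the branches of $x$ and $y$. The pole $a=0$ is always elementary.
\end{defin}

We exclude degenerate weights by assuming that
\begin{equation}\label{eq:nondeg}
h_{0;\mu}\ne0\text{ for some $\mu$ with $n\ge3$,\quad or\quad $dy$ is rational.}
\end{equation}
Under this assumption we prove the following.
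\begin{itemize}
\item[--] \emph{The numbers $h_{g;\mu}$ are quasi-polynomial if and only if the spectral curve is rational and every pole of $dx$ is steep or elementary} (Theorem~\ref{thm:main}). This is the main result.
\item[--] They are quasi-polynomial in genus zero if and only if the spectral curve is rational and every pole of $dx$ at which $dy$ vanishes is elementary (Theorem~\ref{thm:zero}).
\item[--] In the latter situation an explicit $\hbar$-deformation of the weights is quasi-polynomial in all genera, except for one configuration at $z=\infty$ that we leave open (Theorem~\ref{thm:deform}).
\item[--] For $y=z^r$ the numbers are quasi-polynomial exactly when $G$ is the exponential of a polynomial times a rational function with simple zeros and poles in $\C$. They have the form~\eqref{eq:DLPS}, for some $A$, exactly when $G$ is $e^{cy}$ or $(1+cy)^{\pm1}$ (Theorem~\ref{thm:orb}).
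\end{itemize}

\subsection{The known facts about weighted Hurwitz numbers}
The earlier results that matter here are the following.
\begin{enumerate}
\item[Fact 1:] \emph{(Orbifold numbers)} Equation~\eqref{eq:DLPS} follows from the formula of Johnson, Pandharipande, and Tseng~\cite{JPT}, and is proved directly in~\cite{DLPS}.
\item[Fact 2:] \emph{(Particular weights)} Quasi-polynomiality holds for monotone and strictly monotone orbifold numbers~\cite{KLS}, for orbifold numbers with completed cycles~\cite{KLPS}, and for $G=e^y$ with polynomial $y$~\cite{BDKLM}.
\item[Fact 3:] \emph{(Families)} Bychkov, Dunin-Barkowski, Kazarian, and Shadrin~\cite{BDKS2} proved it, together with topological recursion, for suitably $\hbar$-deformed generic members of two families. In Family~I, $G$ is the exponential of a polynomial times a rational function, and $y$ is rational. In Family~II, $\psi$ is linear, and $y$ is a rational function plus the logarithm of one. Logarithmic topological recursion is known for Family~III, where $\psi=\alpha(e^y-1)$ and $e^y$ is rational, and for some extensions~\cite{ABDKS1,ABDKS2,ABDKS3}.
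\item[Fact 4:] \emph{(Closed formula)} For arbitrary weights the $n$-point functions are given by explicit sums over graphs~\cite{BDKS1,BDKS2}.
\end{enumerate}
Thus the known statements have the shape
$$
\text{(Weights of a special form)}\;\Longrightarrow\;\text{(Quasi-polynomiality)},
$$
with Fact 3 the closest to our subject. Starting from Fact 4, we obtain
$$
\text{(Rational curve) AND (Local conditions)}\;\Longleftrightarrow\;\text{(Quasi-polynomiality)}.
$$
The implication from right to left needs no analytic assumption on the weights. The implication from left to right needs no special form of $G$. For instance, $y(z)$ and $\log G(y(z))$ can be any two non-zero polynomials vanishing at $0$, with $y'(0)\neq0$. In general the topological recursion on $(x,y)$ does not compute such numbers (Remark~\ref{rmk:example}), so it cannot be used to prove their quasi-polynomiality.

Several ideas below are borrowed. The $\A$-operators go back to~\cite{OP}, and the detection of poles through their values at special arguments is used in~\cite{KLS,KLPS,BDKS2}. The operators $\bx,\by$ are of Kac--Schwarz type, cf.~\cite{ALS}, and conjugating them to multiplication operators is the usual dressing of Sato theory. The series that we attach to logarithmic singularities come from~\cite{BDKS2,Hock,ABDKS1}.

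\subsection{Organization of the paper}
In Section~\ref{sec:npoint} we recall the closed formula and turn quasi-polynomiality into a bound on poles. In Section~\ref{sec:A} we express this bound through $\A$-operators. In Section~\ref{sec:curve} we prove the rationality of the spectral curve and settle genus zero. In Section~\ref{sec:QP} we treat all genera. In Section~\ref{sec:orb} we bound the number of factors from below and return to $y=z^r$.

\section{The $n$-point functions}\label{sec:npoint}
In this section we collect the formulas that we need. It is convenient to allow the weights to depend on $\hbar$.

\begin{defin}
A \emph{deformation} of $(\psi,y)$ is a pair $\hat\psi\in y\C[[y,\hbar^2]]$, $\hat y\in z\C[[z,\hbar^2]]$ equal to $(\psi,y)$ at $\hbar=0$. Its numbers $h_{g;\mu}$ are defined by~\eqref{eq:def} with $\hat\psi,\hat y$ in place of $\psi,y$. The \emph{trivial} deformation is $(\psi,y)$ itself.
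\end{defin}

\begin{notat}
We put $w=\log z$ and $f=\psi(y(z))$, so that $x=w-f$, and
$$
\theta=\frac d{dw},\qquad D=\frac d{dx},\qquad \partial_y=\frac d{dy},\qquad Q=\theta x,\qquad \mS(s)=\frac{\sinh(s/2)}{s/2}.
$$
Let $\tau=\mS(\hbar\partial_y)^{-1}\hat\psi$ and $\delta=\tau-\psi$. Functions of $y$ are evaluated at $y(z)$. With $X_i=X(z_i)$ we set
$$
H_{g,n}=\sum_\mu h_{g;\mu}\prod_iX_i^{\mu_i},\qquad W_{g,n}=D_1\cdots D_nH_{g,n},\qquad \omega_{g,n}=W_{g,n}\prod_i dx_i,
$$
except that $X_1X_2/(X_1-X_2)^2$ is added to $W_{0,2}$. A \emph{slice} of a series in $X_1,\dots,X_n$ is the coefficient of a monomial in $X_2,\dots,X_n$.
\end{notat}

Define $L_i^j$, $E$, and an operator $U$ acting on series $\kappa(u,z)$ by
\begin{gather*}
\sum_jL_i^jv^j=(\partial_y+v\psi')^i\,e^{v\mS(v\hbar\partial_y)\tau-v\psi},\qquad E=e^{u\mS(u\hbar\theta)\hat y-uy},\\
U\kappa=\sum_{i,j\ge0}D^j\big(Q^{-1}L_i^j\,[u^i](E\kappa)\big).
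\end{gather*}
Finally, let $z^\pm=ze^{\pm u\hbar/2}$ and
$$
c_{ij}=\exp\Big(\hbar^2u_iu_j\mS(u_i\hbar\theta_i)\mS(u_j\hbar\theta_j)\frac{z_iz_j}{(z_i-z_j)^2}\Big)-1
=\frac{(z_i^+-z_i^-)(z_j^+-z_j^-)}{(z_i^+-z_j^-)(z_i^--z_j^+)}.
$$
The second equality follows from $z_iz_j/(z_i-z_j)^2=\theta_i\theta_j\log(z_i-z_j)$.

\begin{prop}[{\cite[Theorem 4.8]{BDKS1}, \cite[Section 2.1]{BDKS2}}]
For $n\ge2$ we have
\begin{equation}\label{eq:graphs}
\sum_g\hbar^{2g-2+n}W_{g,n}=U_1\cdots U_n\bigg(\prod_{i=1}^n\frac1{u_i\hbar\,\mS(u_i\hbar)}\sum_\gamma\prod_{\{i,j\}\in\gamma}c_{ij}\bigg),
\end{equation}
where $\gamma$ runs over the connected simple graphs on $\{1,\dots,n\}$. For $n=1$,
\begin{equation}\label{eq:one}
\sum_g\hbar^{2g}W_{g,1}=y+U\Big(\frac1{u\mS(u\hbar)}\Big)+\sum_{j\ge0}D^j\big(L_0^{j+1}Dy\big).
\end{equation}
\end{prop}

All sums are finite at each order in $\hbar$. Equation~\eqref{eq:one} becomes simpler after differentiation.

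\begin{lem}\label{lem:one}
We have $\sum_g\hbar^{2g}DW_{g,1}=U\kappa_1$, where
$$
\kappa_1=\frac{\mS(u\hbar\theta)\theta\hat y}{\mS(u\hbar)}=\frac{\hat y(z^+)-\hat y(z^-)}{u\hbar\,\mS(u\hbar)}.
$$
\end{lem}

\begin{proof}
Write $\Phi=E/(u\mS(u\hbar))=u^{-1}+\sum_{i\ge0}\Phi_iu^i$. Then $E\kappa_1=\theta\Phi+u\Phi\,\theta y$, so
$$
U\kappa_1=\sum_{i,j\ge0}D^j\big(L_i^jD\Phi_i+\Phi_iL_{i+1}^jDy\big)+\sum_{j\ge0}D^j(L_0^jDy).
$$
We have $L_{i+1}^jDy=DL_i^j+(Q^{-1}-1)L_i^{j-1}$. Hence the first sum telescopes to $\sum D^{j+1}(Q^{-1}L_i^j\Phi_i)$. Since $L_0^0=1$, the total is $D$ applied to~\eqref{eq:one}.
\end{proof}

\begin{defin}
A deformation is \emph{rational} if the spectral curve is rational and the $\hbar$-coefficients of $\hat y-y$ and $\delta$ are rational functions of $z$, all with poles in one finite set. It is \emph{bounded at} $a\in\PP$ if the orders of the poles at $z_1=a$ of the forms $\omega_{g,n}$, $n\ge2$, and $dW_{g,1}$ have a bound independent of $g$ and $n$.
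\end{defin}

On a rational curve the trivial deformation is rational, because $\psi'=df/dy$. For a rational deformation the formulas above show that $W_{g,n}$, $n\ge2$, and $DW_{g,1}$ are rational. In the stable range they are power series, so they have no poles on the diagonals or at $z_i=0$. Their poles in each variable therefore lie in one finite set $\Sigma\not\ni0$. We include the zeros of $dx$ in $\Sigma$.

\begin{notat}
Near $a\in\PP$ we use the coordinate $\zeta=z-a$, or $\zeta=1/z$ if $a=\infty$. If $a$ is not a pole of $dx$, we put $e_a=1+\ord_adx$.
\end{notat}

\begin{lem}\label{lem:bounded}
A rational deformation is quasi-polynomial if and only if it is bounded at every pole of $dx$. The same holds with both properties restricted to $g=0$, $n\ge3$.
\end{lem}

\begin{proof}
The operator $D$ multiplies the coefficient of $X^\mu$ by $\mu$. If the numbers are quasi-polynomial, the slices of the stable $W_{g,n}$, $n\geq 2$, and the functions $DW_{g,1}$ lie in a finitely generated $\C[D]$-module. The submodule that they generate is then generated by finitely many of them. At a pole of $dx$ the operator $D$ does not raise the order of poles, and this gives the bound.

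Conversely, let $\mathcal R$ be the space of rational functions with poles in $\Sigma$, of order at most $d$ at the poles of $dx$. For large $d$ the functions in question lie in the tensor powers of $\mathcal R$. Let $\mathcal R_0\subset\mathcal R$ be the finite-dimensional subspace where the order at every other $a\in\Sigma$ is at most $e_a$. For such $a$ and $m>e_a$, the function $D\zeta^{e_a-m}$ has a pole of order exactly $m$ at $a$. Its other poles are at zeros $b$ of $dx$ and have order less than $e_b$. By induction on $m$, $\mathcal R=\C[D]\mathcal R_0$. So we can take $A_i(\mu)=\mu^{-2}[X^\mu]v_i$, where the $v_i$ form a basis of $\mathcal R_0$.
\end{proof}

\section{$\A$ operators}\label{sec:A}
In this section we fix a rational deformation and a point $a\ne0$, and we describe the poles at $a$ in terms of differential operators.

\subsection{Functions of operators}
By an \emph{operator} we mean a power series in $\hbar$ whose coefficients are differential operators over $\C((\zeta))$, with $\log\zeta$ and complex powers of $\zeta$ adjoined when needed. Operators act on half-forms $\varphi\,(dw)^{1/2}$ through $\varphi$. An operator is \emph{regular} if it preserves $\C[[\zeta,\hbar]](d\zeta)^{1/2}$, that is, if it has holomorphic coefficients in the trivialization $(d\zeta)^{1/2}$. At $a=\infty$ this trivialization gives
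\begin{equation}\label{eq:theta}
\theta=-\zeta^{1/2}\partial_\zeta\,\zeta^{1/2}.
\end{equation}
Holomorphy and orders of series in $\hbar$ are understood coefficientwise. For $\epsilon\in\{0,1\}$ the \emph{$\epsilon$-weight} of $\hbar^n\zeta^i\partial_\zeta^j$ is $\epsilon n+i-j$. An operator of non-negative $0$-weight is regular.

Let $B=b+O(\hbar)$, where $b$ is a function. Write $e^{vB}=e^{vb}\sum_jv^jC_j$ for a formal variable $v$. The $C_j$ are polynomials in $B-b$ and its iterated commutators with $b$, and only finitely many of them are non-zero at each order in $\hbar$. We put
$$
F(B)=\sum_j\frac{d^jF}{db^j}\,C_j .
$$
In particular, $v$ may be given a numerical value whenever $e^{vb}$ makes sense. If $B$ is regular and $F$ is a holomorphic function of $b$, then $F(B)$ is regular.

\begin{lem}\label{lem:dress}
Let $db$ be a non-zero meromorphic form. There is an operator $V=1+O(\hbar)$ with $B=VbV^{-1}$, and $F(B)=VFV^{-1}$ for every such $V$. Moreover:
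\begin{enumerate}
\item[i)] if $B$ is regular and $db(a)\ne0$, then $V$ can be chosen regular;
\item[ii)] if $db$ has a pole of order $k\ge1$ and $B-b$ has $\epsilon$-weight $\ge1-k$ (respectively $>1-k$), then $V-1$ can be chosen of $\epsilon$-weight $\ge0$ (respectively $>0$).
\end{enumerate}
\end{lem}

\begin{proof}
We solve $[V,b]=(B-b)V$ order by order in $\hbar$. The commutator $[\partial_\zeta^{j+1},b]$ has leading term $(j+1)b'\partial_\zeta^j$. So $V\mapsto[V,b]$ is onto, and in case i) it maps regular operators onto regular operators. In case ii) the same computation with $\zeta\partial_\zeta$ shows that it maps $\zeta^d\C[[\zeta]][\zeta\partial_\zeta]$ onto $\zeta^{d+1-k}\C[[\zeta]][\zeta\partial_\zeta]$. Finally, $VFV^{-1}=\sum_j(d^jF/db^j)C_j'$ with $C_j'$ independent of $F$, and $F=e^{vb}$ gives $C_j'=C_j$.
\end{proof}

We also use the following standard identity. If $[B,A]=\pm\hbar$, then
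\begin{equation}\label{eq:BCH}
e^{v(A+F(B))}=e^{vA/2}\,\big(e^{v\mS(v\hbar\partial_b)F}\big)(B)\,e^{vA/2}.
\end{equation}
Indeed, $e^{-sA}F(B)e^{sA}=F(B\pm s\hbar)$, so both sides equal $e^{vA}\exp\int_0^vF(B\pm s\hbar)\,ds$.

\subsection{The residue formula}

\begin{defin}
We put $\by=\hat y+\hbar\theta$ and $\bx=w-\tau(\by)=x+O(\hbar)$. For $F\in\C((\zeta))$ we put $\A(F)=F(\bx)$.
\end{defin}

By Lemma~\ref{lem:dress} the map $\A$ is a ring homomorphism. A \emph{kernel} is a series $\kappa$ in $u\hbar$ and $z$, regarded as a function of $z^+,z^-$ expanded along the diagonal. It is \emph{regular} if
$$
\kappa\,(dw^+dw^-)^{1/2}\in\C[[\zeta^+,\zeta^-,\hbar]]\,(d\zeta^+d\zeta^-)^{1/2}.
$$
Observe that
$$
\frac{(dw^+dw^-)^{1/2}}{u\hbar\,\mS(u\hbar)}=\frac{(dz^+dz^-)^{1/2}}{z^+-z^-}=\pm\frac{(d\zeta^+d\zeta^-)^{1/2}}{\zeta^+-\zeta^-}.
$$
Hence for generic $z_2,\dots,z_n$ the argument of $U_1$ in~\eqref{eq:graphs} is a regular kernel. The kernel $\kappa_1$ is regular if $\hat y$ is holomorphic at $a$.

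\begin{lem}\label{lem:res}
Let $F\in\C((\zeta))$ and $F_i=\sum_jL_i^j(-D)^jF$. Then
\begin{equation}\label{eq:res}
\res_aF\cdot U\kappa\,dx=\res_a\sum_iF_i\,[u^i](E\kappa)\,dw=\res_a\big(\A(F)\kappa\big)\big|_{z^+=z^-}\,dw,
\end{equation}
where $\A(F)$ acts on $z^+$.
\end{lem}

\begin{proof}
The first equality is integration by parts. By~\eqref{eq:BCH},
$$
e^{-v\bx}=z^{-v/2}\phi(\by)z^{-v/2},\quad \phi=e^{v\mS(v\hbar\partial_y)\tau},\qquad
z^{-v/2}e^{u\by}z^{-v/2}=e^{u\hbar\theta/2}\,z^{-v}e^{uy}E\;e^{u\hbar\theta/2}.
$$
Apply the last operator to $\kappa$ and restrict to the diagonal. The result is the function $z^{-v}e^{uy}E\kappa$ shifted by $u\hbar/2$ in $w$. So it differs from this function by $\theta(z^{-v}e^{uy}\rho)$, where $\rho\in\C((\zeta))[u,v][[\hbar]]$.

In this identity replace $u^ie^{uy}$ by $\partial_y^i\phi=e^{v\psi}\sum_jL_i^jv^j$, and then replace $v^je^{-vx}$ by $(-D)^jF$. Both substitutions commute with $\theta$. We see that the last two integrands in~\eqref{eq:res} differ by the differential of a Laurent series.
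\end{proof}

\begin{prop}\label{prop:crit}
We have $\res_{z_1=a}F\omega_{g,n}=0$ for all $g\ge0$ and $n\ge2$ if and only if $\A(F)$ is regular.
\end{prop}

\begin{proof}
If $\A(F)$ is regular, then~\eqref{eq:res} vanishes on regular kernels.

Conversely, suppose that the residues vanish and that $\A(F)$ is regular below order $\hbar^N$. Let $\Delta$ be its coefficient of $\hbar^N$. Written in the variables $z_i^\pm$, the bracket in~\eqref{eq:graphs} does not involve $\hbar$, and on such kernels $U\kappa=Q^{-1}\kappa|_{z^+=z^-}+O(\hbar)$. So at order $\hbar^N$ the only contribution comes from the graph in which $2,\dots,n$ are leaves attached to $1$. We conclude that the functional $\kappa\mapsto\res_a(\Delta\kappa)|_{z^+=z^-}dw$ vanishes on the kernels given by
$$
\frac{(d\zeta^+d\zeta^-)^{1/2}}{\zeta^+-\zeta^-}\prod_{j=2}^n\big(b_j(z^+)-b_j(z^-)\big),\qquad b_j(z)=\frac1{z_j-z}.
$$
It depends only on finite jets of the $b_j$ modulo constants. These jets span all jets as $z_j$ varies, so we may take $b_2=\zeta^m$ and $b_3=\dots=b_n=\zeta$. The polynomials $(\zeta^+-\zeta^-)^{n-3}((\zeta^+)^m-(\zeta^-)^m)$, $n\ge2$, $m\ge1$, span $\C[\zeta^+,\zeta^-]$. Thus in the trivialization $(d\zeta)^{1/2}$ we have $\res_a\zeta^j(\Delta\zeta^i)\,d\zeta=0$ for all $i,j\ge0$. This says that $\Delta$ is regular.
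\end{proof}

We use this in two ways:
\begin{enumerate}
\item[(N)] If the deformation is bounded at $a$, then $\A(F)$ is regular for all $F$ that vanish at $a$ to a sufficiently high order.
\item[(S)] If $\hat y$ is holomorphic at $a$ and $\A(\xi)$ is regular for some local coordinate $\xi$ vanishing at $a$, then the deformation is bounded at $a$. Indeed, \eqref{eq:res} vanishes for $F=\xi^m$, $m\ge0$, and every regular kernel, including $\kappa_1$.
\end{enumerate}

\section{The spectral curve}\label{sec:curve}
In this section $\psi$ and $y$ are again arbitrary formal series, and we work in genus zero. Only trees contribute to~\eqref{eq:graphs} in this case, and the deformation plays no role.

\subsection{Trees}
Define $Z(z,p)=z+\sum_{i\ge1}Z_i(z)p^i/i!$ by $x(Z)=w-\psi(y+p)$. At $\hbar=0$ we have $\sum_iF_ip^i/i!=F(Z)$, as one checks on $F=e^{-vx}$. Equation~\eqref{eq:graphs} gives
\begin{equation}\label{eq:trees}
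\omega_{0,n}=\sum_{\text{trees }\gamma}\ \prod_{k=1}^n\mathcal V^{(k)}_{\mathrm{val}(k)-1}\prod_{\{i,j\}\in\gamma}\frac{z_iz_j}{(z_i-z_j)^2}.
\end{equation}
Here $\mathcal V_i^{(k)}$ acts on $z_k$, and $\mathcal V_i$ is the formal adjoint of $F\mapsto F_i$: the form $F\,\mathcal V_i\beta$ is obtained from $F_i\beta\,dw$ by integration by parts. So $\mathcal V_0\beta=\beta\,dw$. For $i\ge1$ the form $\mathcal V_i\beta$ is $-d(Z_i\beta/z)$ plus a differential polynomial in $\beta/z$ and $Z_1,\dots,Z_{i-1}$.

Put $\nu=1/\psi'$. Differentiating the definition of $Z$, we get
\begin{equation}\label{eq:M}
M(z,p):=\nu(y+p)-\theta y=-\,\theta Z/\partial_pZ .
\end{equation}

\begin{lem}\label{lem:zero}
Suppose that all $Z_i$ are rational. Then the $\omega_{0,n}$, $n\ge3$, are rational and have no residues. For $a\ne0$ the following are equivalent:
\begin{enumerate}
\item[i)] their poles at $z_1=a$ have bounded order;
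\item[ii)] they have no poles at $z_1=a$;
\item[iii)] $1/M\in\C[[\zeta,p]]$ if $a\ne\infty$, and $\zeta^2/(M(z,-\zeta q)-\zeta q)\in\C[[\zeta,q]]$ if $a=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:trees}, $\res_aF\omega_{0,n}=\sum_{i\le n-2}\res_aF_i\,(dw)^{-i}\beta_i$. Here the $\beta_i$ are $(i+1)$-differentials holomorphic at $a$, and $\beta_{n-2}=\prod_{j\ge2}dz\,dz_j/(z-z_j)^2$. By induction on $n$, these residues vanish for all $n\ge2$ if and only if all $F_i(dw)^{-i}$ are holomorphic. This means that $F(Z)\in\C[[\zeta,q]]$, where $q=p\,dw/d\zeta$. The case $F=1$ gives the claim about residues.

Thus i) implies that $\zeta(Z)^m\in\C[[\zeta,q]]$ for all large $m$. This ring is integrally closed, so $\zeta(Z)$ lies in it, which is equivalent to ii). Since $\zeta(Z)=\zeta+O(q)$, this in turn holds if and only if $\sigma=\partial_q\zeta(Z)/\partial_\zeta\zeta(Z)$ lies in $\C[[\zeta,q]]$. In one direction the denominator is a unit, and in the other we solve $\partial_q\zeta(Z)=\sigma\,\partial_\zeta\zeta(Z)$ order by order in $q$. For $a\ne\infty$ we may use $(w,p)$ in place of $(\zeta,q)$. Now~\eqref{eq:M} gives iii).
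\end{proof}

\subsection{Rationality}

\begin{prop}\label{prop:rat}
Assume~\eqref{eq:nondeg}. If the numbers are quasi-polynomial in genus zero, then the spectral curve is rational.
\end{prop}

\begin{proof}
We first prove by induction on $n\ge3$ that $\varepsilon=-z^{n-2}Z_{n-2}=\sum_m\varepsilon_mz^m$ is rational. The terms of~\eqref{eq:trees} that contain $Z_{n-2}$ come from the stars, and their sum is
\begin{equation}\label{eq:star}
d_1\cdots d_n\sum_{i=1}^n\frac{\varepsilon(z_i)}{\prod_{j\ne i}(z_i-z_j)}
=d_1\cdots d_n\sum_{m_1,\dots,m_n\ge1}\varepsilon_{m_1+\dots+m_n+n-1}\prod_iz_i^{m_i}.
\end{equation}
By induction the sum of the remaining terms is rational, with poles on the diagonals and on finitely many hyperplanes $z_i=\mathrm{const}$. It is a difference of two power series, so the diagonal poles cancel. Hence it is a finite sum of products of forms in one variable. The same is true of $\omega_{0,n}$, by quasi-polynomiality. Setting $m_3=\dots=m_n=1$, we find that the Hankel matrix $(\varepsilon_{i+j+2n-3})_{i,j\ge1}$ has finite rank. By Kronecker's theorem this means that $\varepsilon$ is rational.

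By~\eqref{eq:M} the series $R=\nu(y)-\theta y=\nu Q$, $\nu'(y)$, and $\nu''(y)$ are rational in $z$. It suffices to show that $\theta y$ is rational, since then so are $\nu$ and $df=dy/\nu$. If $\nu''\ne0$, this follows from $\theta y=\theta(\nu'(y))/\nu''(y)$. Otherwise $\nu=\nu_0+cy$. For $c=0$ we have $\theta y=\nu_0-R$. It remains to exclude the case where $c\ne0$ and $\nu$ is not rational in $z$. Here
$$
\theta\nu=c(\nu-R),\qquad D=\nu R^{-1}\theta .
$$
The first equation shows that $\nu$ converges near $0$. Moreover, $\nu$ is transcendental over $\C(z)$. Otherwise the average of its conjugates would be a rational solution of this equation. It would differ from $\nu$ by a Laurent series killed by $\theta-c$, which is a monomial.

For a rational function $v$, the function $D^dv$ is a polynomial of degree at most $d$ in $\nu$ over $\C(z)$. By induction its coefficient of $\nu^d$ is
$$
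z^{-cd}(z^cR^{-1}\theta)^dv=z^{-cd}\,\frac{d^dv}{d\eta^d},\qquad \eta=-z^{-c}\nu/c .
$$
This is non-zero if $v$ is not constant. Indeed, otherwise $v$ is a non-constant polynomial in $\eta$, so $\eta$ is algebraic. Then $z^{-c}=R^{-1}\theta\eta$ is algebraic, and so is $\nu$.

By Lemma~\ref{lem:zero} the slices of the $H_{0,n}$, $n\ge3$, are rational, and they vanish at $0$. By the previous paragraph, slices that are independent over $\C$ are independent over $\C[D]$. They lie in a finitely generated $\C[D]$-module, so they span a finite-dimensional space. Their poles then have bounded order, and by Lemma~\ref{lem:zero} there are none. So $H_{0,n}=0$ for all $n\ge3$, while $\theta y=\nu-R$ is not rational. This contradicts~\eqref{eq:nondeg}.
\end{proof}

\begin{rmk}
Assumption~\eqref{eq:nondeg} is needed here. For $G=1/(1-y)$ and $y=1+z^{-1}\log(1-z)$ we have $M=(1-z)^{-1}-p$. By Lemma~\ref{lem:zero}, all $H_{0,n}$ with $n\ge3$ vanish.
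\end{rmk}

\subsection{Quasi-polynomiality in genus zero}

\begin{teo}\label{thm:zero}
Assume~\eqref{eq:nondeg}. The numbers are quasi-polynomial in genus zero if and only if the spectral curve is rational and every pole of $dx$ at which $dy$ vanishes is elementary.
\end{teo}

\begin{proof}
By Proposition~\ref{prop:rat} and Lemma~\ref{lem:bounded}, we have to decide when condition iii) of Lemma~\ref{lem:zero} holds at a pole $a\ne0$ of $dx$. Note that $M|_{p=0}=\theta y\cdot dx/df$.

Let $a\ne\infty$. Then $dx/df$ is a unit, so iii) fails if $dy(a)=0$. Such a point is not elementary either, since a meromorphic function of $y$ cannot have order $\pm1$ there. If instead $\ord_a dy=-l\le0$, then $\nu=dy/df$ and all its $y$-derivatives have order at least $-l$. So $\zeta^lM$ is a unit of $\C[[\zeta,p]]$, and iii) holds.

Let $a=\infty$ and $\ord_a dy\le0$. The function $dx/df$ has no zero at $a$, so the order $o$ of $M|_{p=0}$ satisfies $o\le\ord_a\theta y\le1$. Then $\nu$ and all $\zeta^j\partial_y^j\nu$ have order at least $o$. So $M-\zeta q$ is $\zeta^o$ times a unit, and iii) holds.

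Finally, let $a=\infty$ and $\ord_a(y-y(a))=e\ge2$. Write $Y=y-y(a)-\zeta q=\zeta\tilde q$, so that $\C[[\zeta,q]]=\C[[\zeta,\tilde q]]$. If iii) holds, then $\nu(y-\zeta q)$ lies in the fraction field of this ring, which embeds in $\C((\tilde q))((\zeta))$. It is killed by $\zeta\partial_\zeta-\tilde q\partial_{\tilde q}$, because $Y$ is. Hence it is a Laurent series $\nu(Y)$. The same is true if $a$ is elementary, so we may assume it. Then
$$
M-\zeta q=\nu(Y)+Y+\zeta^e\cdot\text{unit}.
$$
If $1/\nu(Y)$ is holomorphic, then iii) holds. Otherwise $\nu=\nu_1Y+\nu_2Y^2+\cdots$, and iii) says that
$$
(1+\nu_1)\tilde q+\zeta\tilde q^2(\nu_2+\nu_3Y+\cdots)+\zeta^{e-1}\cdot\text{unit}
$$
divides $\zeta$. This happens exactly when $\nu_1=-1$ and $e=2$. So iii) holds if and only if $z/X$ is a meromorphic function of $y$ of order $\alpha$, where $\alpha=0$ or $(\alpha,e)=(-1,2)$. Since $\ord_aX=-1-e\alpha$, this says that $a$ is elementary.
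\end{proof}

\section{Quasi-polynomiality}\label{sec:QP}
In this section we pass to all genera. In the first two subsections we fix a rational deformation and a pole $a\ne0$ of $dx$, of order $k\ge1$. Note that $D$ raises orders at $a$ by at least $k-1$.

\begin{notat}
For $\alpha\ne0$ we put
$$
\Gamma_\alpha(Y)=\alpha\big(\mS(\hbar\partial_Y/\alpha)^{-1}-1\big)\log Y .
$$
This is a series in $\hbar^2/Y^2$, and $\Gamma_{-\alpha}=-\Gamma_\alpha$.
\end{notat}

\begin{lem}\label{lem:exp}
Let $\Theta(s)$ be a power series whose constant term is a positive integer $m$. Then $\exp(\Theta(\hbar\partial_Y)\log Y)$ is holomorphic at $Y=0$ if and only if $\Theta=\sum_{i=1}^me^{\rho_is}$ for some $\rho_i\in\C$. For $\alpha\neq0$ this condition
\begin{enumerate}
\item[i)] holds for $\Theta=m\mS(ms/\alpha)/\mS(s/\alpha)$;
\item[ii)] fails for $\Theta=m\mS(ms/\alpha)$;
\item[iii)] holds for $\Theta=m\mS(ms/\alpha)/\mS(s)$ and all large $m$ only if $\alpha=\pm1$.
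\end{enumerate}
\end{lem}

\begin{proof}
The series is homogeneous of degree $m$ in $(Y,\hbar)$ and starts with $Y^m$. So it is holomorphic exactly when it equals some $\prod_i(Y+\rho_i\hbar)$, and we compare logarithms. Claim i) is a geometric sum. In ii) the function $s\Theta$ is a non-zero linear combination of exponentials, so $\Theta$ is not. In iii) we have $\Theta=\alpha\sinh(ms/2\alpha)/\sinh(s/2)$. This function must be entire, so $m/\alpha\in\mathbb Z$. Two consecutive values of $m$ give $1/\alpha\in\mathbb Z$. Then $\Theta$ is $|\alpha|$ times a sum of distinct exponentials, so $\alpha\in\mathbb Z$ as well.
\end{proof}

\subsection{Poles of $dy$}
Suppose that $dy$ has a pole of order $l\ge1$ at $a$ and that $\ord_a\delta\ge1-k$. The operator $\partial_y$ raises orders by at least $l-1$, and $\ord_a\psi'\ge l-k$. In particular, the assumption on $\delta$ holds for the trivial deformation. The definition of $L_i^j$ gives $\ord_aL_i^j\ge i(l-1)-j(k-1)$. Therefore
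\begin{equation}\label{eq:ord}
\ord_aF_i\ge\ord_aF+i(l-1).
\end{equation}

\begin{prop}\label{prop:steep}
If $a$ is steep, $\ord_a\delta\ge1-k$, and $\hat y-y$ is holomorphic at $a$, then the deformation is bounded at $a$.
\end{prop}

\begin{proof}
The operator $\theta$ lowers orders by at most $1$ if $a\ne\infty$, and does not lower them if $a=\infty$. Since $a$ is steep, it lowers them by at most $l-1$ in both cases. Hence $\ord_a\theta^jy\ge-(j+1)(l-1)$ for $j\ge1$, and $\ord_a[u^i]E\ge-i(l-1)$. By~\eqref{eq:ord}, the middle expression in~\eqref{eq:res} vanishes if $F$ is holomorphic and $\kappa$ is regular. Also $\ord_a([u^i]\kappa_1\,dw)\ge-l-i(l-1)$, so it vanishes for $\kappa=\kappa_1$ as soon as $\ord_aF\ge l$.
\end{proof}

\begin{prop}\label{prop:log}
Let $a\ne\infty$ be a simple pole of $dy$ with residue $\beta$, and let $\ord_a\delta\ge1-k$.
\begin{enumerate}
\item[i)] If $\hat y-y-\Gamma_\beta(w-w(a))$ is holomorphic at $a$, the deformation is bounded at $a$.
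\item[ii)] If $\hat y=y$, it is not bounded at $a$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $t=e^{y/\beta}$ is a local coordinate at $a$. Let $\ord_aF=m\ge1$. By~\eqref{eq:ord} we can expand
$$
\Phi_F(z,z')=\sum_{s\ge0}\frac{(w(z)-w(z'))^s}{s!}\,(D^sF)_0(z')=\sum_{j\ge m}c_j(z)\,t(z')^j
$$
with holomorphic $c_j$. The definition of $L_i^j$ gives $F_{i+1}=\partial_yF_i-(\partial_yw)(DF)_i$. The functions $\partial_{y(z')}^i\Phi_F|_{z'=z}$ satisfy the same recursion, because $\theta\Phi_F=\Phi_{DF}$, and have the same initial value. So $F_i=\sum_jc_j\,(j/\beta)^it^j$, and
\begin{equation}\label{eq:logsum}
\sum_iF_i\,[u^i](E\kappa)=\sum_{j\ge m}c_jE_j\,\kappa|_{u=j/\beta},\qquad E_j=\exp\Big(\frac j\beta\,\mS\Big(\frac{j\hbar\theta}\beta\Big)\hat y\Big).
\end{equation}
The sum converges $\zeta$-adically at each order in $\hbar$.

In case i) all $E_j$ are holomorphic by Lemma~\ref{lem:exp}\,i). So are the products $E_j\kappa_1|_{u=j/\beta}=\beta\,\theta E_j/(j\mS(j\hbar/\beta))$. Hence~\eqref{eq:res} vanishes for regular kernels and for $\kappa_1$.

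In case ii) suppose that the deformation is bounded, and take $F=t^m$ with $m$ large. By (N), the residue~\eqref{eq:res} vanishes for all holomorphic $\kappa$ independent of $u$. So $\sum_jc_jE_j$ is holomorphic. Measure the $1$-weight in the coordinate $Y=w-w(a)$. Each $E_j$ has weight at least $j$, and $c_m=1$ at $z=a$, $\hbar=0$. So the part of weight $m$ is a non-zero multiple of $\exp(m\mS(m\hbar\partial_Y/\beta)\log Y)$. This contradicts Lemma~\ref{lem:exp}\,ii).
\end{proof}

\subsection{Regular points of $dy$}
Now suppose that $\hat y$ is holomorphic at $a$, and that $\hat y(\infty)=y(\infty)$ if $a=\infty$. Then $\by$ is regular. Put $Y=y-y(a)$. For $a=\infty$, Equation~\eqref{eq:theta} shows that the following operator is regular as well:
\begin{equation}\label{eq:P}
\mathbf P=z^{1/2}\big(\by-y(\infty)\big)z^{1/2}=\frac{\hat y-y(\infty)}\zeta-\hbar\partial_\zeta .
\end{equation}

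\begin{prop}\label{prop:reg}
Let $dy(a)\ne0$ and $\alpha=\res_adx$. Put $\tilde\delta=\delta$ if $a\ne\infty$, and $\tilde\delta=\delta+\Gamma_1(Y)$ if $a=\infty$.
\begin{enumerate}
\item[i)] The deformation is bounded at $a$ if $k\ge2$ and $\tilde\delta$ is holomorphic, or if $k=1$ and $\tilde\delta+\Gamma_\alpha(Y)$ is holomorphic.
\item[ii)] The trivial deformation is bounded at $a$ if and only if $k=1$ and $\alpha=\pm1$, that is, if and only if $a$ is elementary.
\end{enumerate}
\end{prop}

\begin{proof}
We first bring $\bx$ to a normal form. For $a\ne\infty$ put $\mathbf w=w$. For $a=\infty$ put $\mathbf w=w+(\log Y+\Gamma_1(Y))(\by)$. In the second case~\eqref{eq:BCH} gives $e^{\mathbf w}=\mathbf P$. The leading term $Y/\zeta$ of $\mathbf P$ is a unit, so $\mathbf w=\log\mathbf P$ is regular. In both cases $[\by,\mathbf w]=\hbar$.

By Lemma~\ref{lem:dress}\,i), after conjugation by a regular operator we have $\by=y$. Take $Y$ as the local coordinate and $(dY)^{1/2}$ as the trivialization. Then $\mathbf w+\hbar\partial_Y$ is regular and commutes with $Y$, so it is a holomorphic function. Therefore
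$$
\bx=\chi(Y)-\hbar\partial_Y,\qquad \chi=x-\tilde\delta+\hbar\cdot\text{holomorphic}.
$$
The function $w$, or $w+\log Y$ if $a=\infty$, is holomorphic. So for the trivial deformation we get, in both cases,
\begin{equation}\label{eq:chi}
\chi=\mS(\hbar\partial_Y)^{-1}x+\hbar\cdot\text{holomorphic}.
\end{equation}

Let $k=1$. Then $\xi=e^{x/\alpha}$ is a local coordinate. We can write $\bx=A+\alpha\mS(\hbar\partial_Y/\alpha')^{-1}\log Y$, where $A$ is regular and $[Y,A]=\hbar$. Here $\alpha'=\alpha$ in case i) and $\alpha'=1$ in case ii). By~\eqref{eq:BCH},
$$
\A(\xi^m)=e^{mA/2\alpha}\,\exp\Big(\frac{m\,\mS(m\hbar\partial_Y/\alpha)}{\mS(\hbar\partial_Y/\alpha')}\log Y\Big)\,e^{mA/2\alpha}.
$$
The outer factors and their inverses are regular. Both claims follow from Lemma~\ref{lem:exp}\,i), iii), together with (S) and (N).

Let $k\ge2$. In case i) the operator $\bx-x$ has $0$-weight at least $-1\ge1-k$. By Lemma~\ref{lem:dress}\,ii), $\A(Y)$ is regular, and (S) applies.

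In case ii) we use the $1$-weight. By~\eqref{eq:chi}, $\chi-x$ has weight at least $1-k$. So $\chi=VxV^{-1}$ with $V$ of weight at least $0$. Then $V^{-1}\bx V-x$ has weight at least $0>1-k$. By Lemma~\ref{lem:dress}\,ii) again, $\A(Y)$ agrees with $VYV^{-1}$ up to terms of weight greater than one. The operator $VYV^{-1}$ is multiplication by $\sum_j(\chi-x)^jD^jY/j!$, whose part of weight one is
$$
\phi=Y+\frac{k\hbar^2}{24\,Y}+O(\hbar^4).
$$
If the deformation were bounded, then by (N) we would have $\phi^m\in\C[Y,\hbar]$ for all large $m$. This ring is integrally closed, so $\phi\in\C[Y,\hbar]$, which is false.
\end{proof}

\begin{prop}\label{prop:inf}
Let $a=\infty$ be elementary with $dy(a)=0$, and let $\hat\psi-\psi$ be a holomorphic function of $y$ near $a$. Then the deformation is bounded at $a$.
\end{prop}

\begin{proof}
By~\eqref{eq:BCH}, $\A(X^{\pm1})=z^{\pm1/2}e^{\mp\hat\psi}(\by)z^{\pm1/2}$. As in the proof of Theorem~\ref{thm:zero}, there are two cases. In the first, $e^{\hat\psi}$ is a holomorphic function $\phi$ of $y$, and $1/X$ is a local coordinate. Then $\A(1/X)=\zeta\,\phi(\by-\hbar/2)$. In the second, $e^{-\hat\psi}=Y\phi$ with $\phi$ a holomorphic function of $y$, and $X$ is a local coordinate. Then $\A(X)=\mathbf P\,\phi(\by+\hbar/2)$. Both operators are regular, and (S) applies.
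\end{proof}

\subsection{Polynomiality}
We can now prove the main result. It concerns the numbers~\eqref{eq:def}, with no deformation.

\begin{teo}\label{thm:main}
Let $\psi$ and $y$ be non-zero formal power series without constant terms that satisfy~\eqref{eq:nondeg}. The weighted double Hurwitz numbers $h_{g;\mu}$ are quasi-polynomial if and only if $dx$ and $dy$ are rational and every pole of $dx$ is steep or elementary.
\end{teo}

\begin{proof}
If the conditions hold, the trivial deformation is bounded at every pole of $dx$ by Propositions~\ref{prop:steep}, \ref{prop:reg}\,ii), and~\ref{prop:inf}. So Lemma~\ref{lem:bounded} applies.

Conversely, let the numbers be quasi-polynomial. By Theorem~\ref{thm:zero} the curve is rational, and the poles of $dx$ where $dy$ vanishes are elementary. By Lemma~\ref{lem:bounded} and Proposition~\ref{prop:reg}\,ii), so are those where $dy$ is holomorphic and non-zero. By Proposition~\ref{prop:log}\,ii), those where $dy$ has a pole are steep.
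\end{proof}

\begin{rmk}
The factors are explicit. For $n\ge2$ the proofs show that the stable $\omega_{g,n}$ have no poles at the poles of $dx$. They have no residues, since $\A(1)=1$. So for these $n$ the sequences $[X^\mu]\zeta^{-j}$ suffice, where $a$ runs over the other points of $\Sigma$ and $1\le j\le e_a$. If $\bx$ is regular at $a$, then $\res_a(x-x(a))^m\omega_{g,n}=0$ for all $m\geq0$, and $j=e_a$ can be omitted.

For $G=e^y$, $y=z^r$ this leaves the $r$ functions $1/(z-a)$ with $ra^r=1$. Modulo constants they span the same space as $z^\eta/(1-rz^r)$, $\eta=1,\dots,r$, whose coefficients give the factor $A$ of~\eqref{eq:DLPS}; see~\cite[Section 6]{DLPS}. The case $n=1$ is read off in the same way from~\eqref{eq:one}, where now $\sum_jL_i^jv^j=v^i$. So we recover the theorem of~\cite{DLPS} in its original form.
\end{rmk}

\begin{rmk}
The Bousquet-M\'elou--Schaeffer numbers, $G=(1+y)^m$ and $y=z$ with $m\ge2$, satisfy the condition of Theorem~\ref{thm:zero} but not that of Theorem~\ref{thm:main}. So the genus-dependent denominators in their structure theorem~\cite{BDS} cannot be absorbed into any finite set of factors.
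\end{rmk}

\subsection{Deformed weights}
The gap between Theorems~\ref{thm:zero} and~\ref{thm:main} can almost always be closed by a deformation.

\begin{teo}\label{thm:deform}
Let the spectral curve be rational, and let the numbers be quasi-polynomial in genus zero. Exclude the case where the following three conditions hold together: $y'(0)=0$; $dy$ is holomorphic and non-zero at $\infty$; both $dx$ and $df$ have poles at $\infty$. Then $(\psi,y)$ has a deformation that is quasi-polynomial in all genera.
\end{teo}

\begin{proof}
We put
$$
\hat y=y+\sum_a\beta_a\big(\mS(\hbar\theta/\beta_a)^{-1}-1\big)\log(1-z/a),
$$
where $a$ runs over the simple poles of $dy$ in $\C^*$ and $\beta_a=\res_ady$. The added terms are rational and vanish at $0$ and $\infty$. Their only poles are those required in Proposition~\ref{prop:log}\,i).

It remains to choose $\delta$. If $\psi$ is linear, we take $\delta=0$. Then the poles of $dx$ in $\C^*$ are poles of $dy$, and at $\infty$ either $dy$ has a pole or $f$ is a holomorphic function of $y$. So Propositions~\ref{prop:steep}--\ref{prop:inf} apply.

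Let $\psi$ be non-linear. Let $K$ be the field of rational functions that are meromorphic functions of $y$ near $0$, and also near $\infty$ if $\infty$ is both a pole of $dx$ and a zero of $dy$. It is stable under $\partial_y$, and it contains $\psi'$ by Theorem~\ref{thm:zero}. By L\"uroth's theorem $K=\C(t)$. The forms $dy=dt/\partial_yt$ and $df=\psi'dy$ descend to the $t$-line.

Consider the points $b$ of the $t$-line where $dy$ is holomorphic and non-zero and $df$ has a simple pole, with residue $\gamma_b$. Choose $\delta\in\hbar^2K[[\hbar^2]]$ with the principal part of $\Gamma_{\gamma_b}(y-y(b))$ at each such $b$ and with no other poles. We check the poles $a\neq0$ of $dx$.
\begin{itemize}
\item[--] If $dy$ has a pole at $a$, then $\delta$ is holomorphic at $a$. Proposition~\ref{prop:steep} or~\ref{prop:log}\,i) applies.
\item[--] If $a\ne\infty$ and $dy$ is holomorphic at $a$, then $dy(a)\ne0$ by Theorem~\ref{thm:zero}. So $t$ is unramified at $a$. Since $\res_adf=-\res_adx$, Proposition~\ref{prop:reg}\,i) applies.
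\item[--] If $a=\infty$ and $dy(a)=0$, then $t$ and $y$ are functions of each other near $a$. So $y$ is a local coordinate on the $t$-line at $t(a)$. Modulo holomorphic functions of $y$, the series $\psi+\delta$ is $0$ or $-\mS(\hbar\partial_y)^{-1}\log Y$. Proposition~\ref{prop:inf} applies.
\item[--] Let $a=\infty$, with $dy$ holomorphic and non-zero. If $f$ is holomorphic at $a$, then so is $\delta$, and Proposition~\ref{prop:reg}\,i) applies with $\alpha=-1$. Otherwise $y'(0)\ne0$ by assumption, so $K=\C(z)$. We then replace the principal part of $\delta$ at $\infty$ by the one required in Proposition~\ref{prop:reg}\,i), which affects no other point.
\end{itemize}
At $z=0$ the series $\delta$ is a power series in $y$. We put $\hat\psi=\mS(\hbar\partial_y)(\psi+\delta)$, choosing the additive constant in $\delta$ so that $\hat\psi(0)=0$. This deformation is rational and is bounded at all poles of $dx$. Lemma~\ref{lem:bounded} completes the proof.
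\end{proof}

\begin{rmk}
In the excluded case $t(\infty)$ also has a finite preimage, and Proposition~\ref{prop:reg}\,i) asks for different principal parts at the two points. We do not know whether some other deformation is quasi-polynomial there. This case does not occur if $y'(0)\neq0$ or if $y$ is a polynomial, and it does not affect Theorems~\ref{thm:zero} and~\ref{thm:main}.
\end{rmk}

\section{Orbifold weights}\label{sec:orb}
In this section we estimate the number of factors and apply the results to $y=z^r$.

\begin{lem}\label{lem:rank}
Let the spectral curve be rational, and let the numbers be quasi-polynomial in genus zero with $N$ factors. Then $N\ge\sum_a\min(m_a,e_a)$. Here $a$ runs over the poles of $\psi'/Q$ in $\C^*$ that are not poles of $dx$, and $m_a$ is the order of the pole.
\end{lem}

\begin{proof}
For $n=3$ the form~\eqref{eq:star} is all of $\omega_{0,3}$, and $\varepsilon=z^2\psi'/Q$. So the slices of $H_{0,3}$ span the same space as the series $\sum_{i\ge1}\varepsilon_{i+j}z^i$, $j\ge4$. The shift $j\mapsto j+1$ has a Jordan block of size $m_a$ with eigenvalue $1/a$ on this space. Hence the space contains $v_{a,j}=z/(z-a)^j$ for $1\le j\le m_a$.

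The $v_{a,j}$ with $j\le\min(m_a,e_a)$ are independent over $\C[D]$. Indeed, in a relation of degree $d$ in $D$, take a term $D^dv_{a,j}$ with the largest $j$. It has a pole of order $j+de_a$ at $a$, and every other term has a smaller one. A module with $N$ generators has rank at most $N$.
\end{proof}

\begin{rmk}\label{rmk:example}
Let $y$ and $f$ be generic polynomials vanishing at $0$, and put $\psi=f\circ y^{-1}$. The poles of $dx$ are $0$ and the steep point $\infty$, so Theorem~\ref{thm:main} applies. By Lemma~\ref{lem:rank} at least $\deg f+\deg y-1$ factors are needed, although $dx$ has only $\deg f$ zeros. The simplest example is
$$
y=z-z^2,\qquad \psi=\frac{1-\sqrt{1-4y}}2,\qquad X=ze^{-z},
$$
for which
$$
H_{0,3}=2\prod_{i=1}^3\frac{2z_i}{1-2z_i}-\prod_{i=1}^3\frac{z_i}{1-z_i}.
$$
The pole at $z_i=1/2$ is not a zero of $dx$. So these numbers are quasi-polynomial in all genera, but they do not come from the topological recursion on $(x,y)$.
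\end{rmk}

\begin{teo}\label{thm:orb}
Let $y=z^r$ with $r\ge1$, and let $G\neq1$ be a formal power series with $G(0)=1$.
\begin{enumerate}
\item[i)] The numbers are quasi-polynomial in genus zero if and only if $G'/G$ is rational. In that case some deformation is quasi-polynomial in all genera.
\item[ii)] They are quasi-polynomial if and only if $G=e^{T}R$, where $T$ is a polynomial and $R$ is a rational function with simple zeros and poles in $\C$.
\item[iii)] They have the form~\eqref{eq:DLPS} for some sequence $A$ if and only if $G$ is $e^{cy}$, $1+cy$, or $(1+cy)^{-1}$ for some $c\neq0$.
\end{enumerate}
\end{teo}

\begin{proof}
Assumption~\eqref{eq:nondeg} holds, since $dy$ is rational. The curve is rational exactly when $\psi'$ is a rational function of $y$. The form $dy$ has a pole at $\infty$ and no zeros in $\C^*$. So i) and ii) follow from Theorems~\ref{thm:zero}, \ref{thm:deform}, and~\ref{thm:main}.

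The three weights in iii) give, up to scaling, the usual, strictly monotone, and monotone orbifold numbers. These have the form~\eqref{eq:DLPS} by~\cite{DLPS,KLS}.

Conversely, \eqref{eq:DLPS} gives quasi-polynomiality with $N=r$ factors, so $G=e^TR$ as in ii). Each finite zero of $Q=1-ry\psi'(y)$ in the variable $y$ gives $r$ zeros of $dx$, which are poles of $\psi'/Q$ of the same order. By Lemma~\ref{lem:rank}, $Q$ has at most one finite zero in $y$, counted with multiplicity. The degree of $Q$ in $y$ is $\deg T$ plus the number of finite zeros and poles of $R$. If $Q$ does not vanish at $y=\infty$, this degree is one, and $G$ is as claimed.

If $Q$ vanishes at $y=\infty$, then $T$ is constant, $r=1$, and $X$ is a rational function with $X(\infty)\ne0,\infty$. Let $d$ be its degree. Of its $2d-2$ critical points, at most $d-1$ are at $\infty$ and at most one is finite. So $d\le2$. If $d=1$, then $G=1+cy$.

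Let $d=2$. Then $dx$ has simple zeros at $\infty$ and at a point $a\in\C^*$. The function $\nu-y=\nu Q$ has a simple zero at $\infty$. So there $M-\zeta q=(\nu-y)|_{y\to y-\zeta q}-2\zeta q$ is $\zeta$ times a unit. By Lemma~\ref{lem:zero}, the $H_{0,n}$ have no poles at $\infty$. By the same lemma they have poles of unbounded order at $a$, since $H_{0,3}$ has a pole there. Take a slice $v$ with a multiple pole at $a$. Since $N=1$, we have $B_1(D)v=B_2(D)v_{a,1}$ for some non-zero polynomials $B_1,B_2$. The poles at $a$ give $\deg B_2>\deg B_1$. But then at $\infty$ the right-hand side has a pole of order $2\deg B_2-1$, and the left-hand side has a smaller pole or none. So $d=2$ is impossible.
\end{proof}

\end{document}
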